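\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\num}[1]{\vspace{0.5cm}\noindent\textbf{#1}}

\begin{document}

\title{\textbf{The Kurokawa--Ochiai conjecture for virtually pro-$p$ groups}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an infinite compact group and let $g\in G$. Kurokawa and
Ochiai conjectured that the continuation of the series
$\zeta_G(s,g)=\sum_\chi\chi(g)\chi(1)^{-s-1}$, where $\chi$ runs through
the irreducible characters of $G$, vanishes at $s=-2$. We prove this for
every virtually pro-$p$ group and every $g$ for which the series extends
meromorphically to a half-plane containing $-2$. This covers compact
linear groups over local fields of positive characteristic. The reason
is that such an extension forces the series to be virtually rational in
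$p^{-s}$. We also prove that Igusa's zeta function of a polynomial in
$n$ variables over $\mathbb{F}_q((t))$ is rational as soon as it is
meromorphic slightly beyond the line $\re(s)=-n/2$.
\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} Let $G$ be a compact group and let $\Irr(G)$ be
the set of characters of its continuous irreducible complex
representations. We suppose that the number of these characters of
degree at most $N$ is bounded by a polynomial in $N$. The Witten
$L$-function of $G$ and $g\in G$ is defined for $\re(s)$ large by
\[
\zeta_G(s,g)=\sum_{\chi\in\Irr(G)}\frac{\chi(g)}{\chi(1)}\,\chi(1)^{-s}.
\]
For $g=1$ this is the representation zeta function $\zeta_G(s)$.

If $G$ is finite, then $\zeta_G(-2,g)$ is the regular character of $G$.
Kurokawa and Ochiai \cite{KO} conjectured that $\zeta_G(-2,g)=0$ for all
$g$ if $G$ is infinite. The conjecture concerns the continued function,
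and so it presupposes that a continuation exists. Throughout this paper,
a continuation is single-valued and meromorphic on a half-plane or on a
half-strip.

\num{(1.2)} The conjecture was based on explicit formulas for some
groups of small rank. Au \cite{Au} studied the vanishing of $\zeta_G(s)$
at negative integers for compact Lie groups.
Gonz\'alez-S\'anchez, Jaikin-Zapirain and Klopsch \cite{GJK} proved that
$\zeta_G(-2)=0$ for FAb compact $p$-adic analytic groups with $p$ odd.
They showed that the series at $s=-2$ converges $p$-adically to zero,
and they identified this sum with the complex value by means of
Jaikin-Zapirain's rationality theorem \cite{J}. That theorem was
extended to all primes by Stasinski and Zordan \cite{SZ}. Kionke and
Klopsch \cite{KK} obtained analogous results for induced
representations.

These rationality theorems rely on the model theory of $p$-adic fields
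of characteristic zero. They say nothing about
$\mathrm{SL}_n(\mathbb{F}_q[[t]])$ or about non-linear pro-$p$ groups.
We show that the conjecture needs no rationality theorem as input.

\num{(1.3)} A profinite group is virtually pro-$p$ if it has an open
normal pro-$p$ subgroup. Every compact subgroup of $\mathrm{GL}_n(K)$,
with $K$ a non-archimedean local field of residue characteristic $p$, is
of this kind. We call a Dirichlet series \textsl{virtually rational in
$p^{-s}$} if it is a finite sum $\sum_d d^{-s}f_d(p^{-s})$ with
$d\in\mathbb{Z}_{>0}$ and $f_d\in\mathbb{Q}(T)$.

Our main result is Theorem 3.3. Let $G$ be infinite and virtually
pro-$p$, and let $\varepsilon>0$. If $\zeta_G(s,g)$ has a continuation
to $\re(s)>-1-\varepsilon$, then it is virtually rational in $p^{-s}$
and $\zeta_G(-2,g)=0$. For $g=1$, a continuation to
$\re(s)>-\varepsilon$ is enough. So the conjecture holds for all
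virtually pro-$p$ groups, in the sense of (1.1).

The second section contains the analytic part of the proof, which rests
on classical theorems of Borel and Fatou. In the third section we
combine it with the $p$-adic summation of \cite{GJK}.

\num{(1.4)} In the fourth section we consider Igusa's zeta function. It
is rational in characteristic zero \cite{I}, but its rationality in
small positive characteristic is an open problem, see \cite{C}. We use
Dwork's criterion and a divisibility theorem of Segers \cite{S} to show
that a continuation to $\re(s)>-n/2-\varepsilon$ already implies
rationality.

We do not prove that any of these continuations exist. In particular,
the rationality problem for Igusa's zeta function is not solved here,
and neither is the one for representation zeta functions in positive
characteristic.

\section{A theorem on Dirichlet series with integer coefficients}

\noindent\textbf{(2.1)} We fix a prime number $p$ and normalize the
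$p$-adic absolute value by $|p|_p=1/p$. Let $F\in\mathbb{Z}[[T]]$ have a
positive complex radius of convergence. We will use two known facts.

\vspace{0.2cm}

(a) \textsl{The Borel--Dwork criterion} \cite{B,D}. Suppose that $F$
extends meromorphically to the complex disc $|T|<\rho_\infty$ and that
$F$ converges on the $p$-adic disc $|T|_p<\rho_p$. If
$\rho_\infty\rho_p>1$, then $F\in\mathbb{Q}(T)$. One can always take
$\rho_p=1$, and this case is Borel's theorem.

(b) \textsl{Fatou's lemma} \cite{F}. If $F\in\mathbb{Q}(T)$, then
$F=A/B$ with $A,B\in\mathbb{Z}[T]$ and $B(0)=1$.

\num{(2.2)} Let $D$ be a set of $m$ positive integers, none of which is
divisible by $p$. We consider a Dirichlet series
$L(s)=\sum_{N\geq1}a_NN^{-s}$ which converges absolutely for $\re(s)$
large. We suppose that all $a_N$ are integers, and that $a_N=0$ unless
$N=dp^k$ with $d\in D$ and $k\in\mathbb{Z}_{\geq0}$. Then
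\begin{equation}\label{split}
L(s)=\sum_{d\in D}d^{-s}F_d(p^{-s}),\qquad\mbox{where}\qquad
F_d(T)=\sum_{k\geq0}a_{dp^k}T^k\in\mathbb{Z}[[T]].
\end{equation}
Put $\tau=2\pi/\log p$. A priori, the singularities of the terms in
(\ref{split}) could cancel in the sum. The first step of the next proof
shows that they cannot cancel on a sufficiently wide strip.

\num{(2.3) Theorem.} \textsl{Let $\varepsilon>0$ and $h>m\tau/2$.
Suppose that $L(s)$ extends meromorphically to the half-strip given by
$\re(s)>-\varepsilon$ and $|\im(s)|<h$. Then the following hold.}

(i) \textsl{Every $F_d$ is a rational function. In particular, $L(s)$ is
virtually rational in $p^{-s}$ and meromorphic on $\mathbb{C}$.}

(ii) \textsl{Let $r\in\mathbb{Z}_{>0}$. Then $L(s)$ is holomorphic at
$-r$, the value $L(-r)$ is a rational number, and}
\[
L(-r)=\sum_{N\geq1}a_NN^r\qquad\mbox{\textsl{in} }\mathbb{Q}_p.
\]

\noindent\emph{Proof.} (i) For $d\in D$, put $\omega_d=d^{-i\tau}$,
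where $i=\sqrt{-1}$. If $\omega_d=\omega_{d'}$, then
$\log(d/d')/\log p$ is an integer, so that $d=d'$ because both are prime
to $p$. Hence the $\omega_d$ are distinct. For $\re(s)$ large we have
\[
L(s+ij\tau)=\sum_{d\in D}\omega_d^{\,j}\,d^{-s}F_d(p^{-s}),
\qquad j=0,\ldots,m-1.
\]
The matrix $(\omega_d^{\,j})$ is an invertible Vandermonde matrix. So
there are constants $c_{d,j}\in\mathbb{C}$ such that
\begin{equation}\label{invert}
F_d(p^{-s})=d^{\,s}\sum_{j=0}^{m-1}c_{d,j}\,L(s+ij\tau).
\end{equation}
Denote the right hand side of (\ref{invert}) by $H_d(s)$. It is
meromorphic on the half-strip
\[
\Omega=\{s\in\mathbb{C}\mid \re(s)>-\varepsilon,\
-h<\im(s)<h-(m-1)\tau\},
\]
whose height $2h-(m-1)\tau$ is larger than $\tau$.

The set of those $s$ for which both $s$ and $s+i\tau$ lie in $\Omega$ is
again a half-strip, so it is connected. The equality
$H_d(s+i\tau)=H_d(s)$ holds there for $\re(s)$ large, and hence
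everywhere on this set. The map $s\mapsto p^{-s}$ is a local isomorphism
from $\Omega$ onto the punctured disc $0<|T|<p^{\varepsilon}$, and we
have just seen that $H_d$ is constant on its fibres. Therefore $H_d$
defines a meromorphic function on the punctured disc, which agrees with
$F_d$ near $0$. Thus $F_d$ is meromorphic on a disc of radius
$p^{\varepsilon}>1$, and it is rational by (2.1)(a).

(ii) Write $F_d=A_d/B_d$ as in (2.1)(b). The integer $B_d(p^r)$ is
congruent to $1$ modulo $p$, so it is not zero. Hence $L(s)$ is
holomorphic at $-r$ and
\[
L(-r)=\sum_{d\in D}d^{\,r}\,\frac{A_d(p^r)}{B_d(p^r)}\in\mathbb{Q}.
\]
The substitution $T\mapsto p^r$ is a ring homomorphism
$\mathbb{Z}[[T]]\rightarrow\mathbb{Z}_p$. Applying it to $B_dF_d=A_d$,
we find that $A_d(p^r)/B_d(p^r)=\sum_k a_{dp^k}p^{kr}$ in
$\mathbb{Q}_p$. It remains to multiply by $d^{\,r}$ and to sum over $d$.
$\qquad\Box$

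\section{The value at $-2$ for virtually pro-$p$ groups}

\noindent\textbf{(3.1)} Let $G$ be an infinite profinite group with an
open normal pro-$p$ subgroup $G_1$, and suppose that $G$ satisfies the
growth condition of (1.1). Let $D$ be the set of divisors of $[G:G_1]$
which are prime to $p$. Every $\chi\in\Irr(G)$ factors through a finite
quotient of $G$, and $\chi(1)$ divides the order of this quotient.
Consequently $\chi(1)=dp^k$ with $d\in D$ and $k\geq0$.

For $g\in G$ and $N\geq1$, put
\[
a_N(g)=\sum_{\chi\in\Irr(G),\ \chi(1)=N}\chi(g).
\]
This is a finite sum of algebraic integers. The absolute Galois group of
$\mathbb{Q}$ permutes the irreducible characters of degree $N$, so
$a_N(g)\in\mathbb{Z}$. We obtain two series of the type considered in
(2.2):
\begin{equation}\label{two}
\zeta_G(s-1,g)=\sum_{N\geq1}a_N(g)N^{-s}
\qquad\mbox{and}\qquad
\zeta_G(s)=\sum_{N\geq1}\frac{a_N(1)}{N}\,N^{-s}.
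\end{equation}
Here $a_N(1)/N$ is the number of irreducible characters of degree $N$.

The next lemma is the $p$-adic summation of \cite{GJK}. Its proof does
not use an analytic structure on $G$.

\num{(3.2) Lemma.} \textsl{For every $g\in G$, we have
$\sum_{N\geq1}a_N(g)N=0$ in $\mathbb{Z}_p$.}

\vspace{0.2cm}

\noindent\emph{Proof.} Let $k\geq1$. By (3.1), only finitely many
$\chi\in\Irr(G)$ have a degree which is not divisible by $p^k$. So the
series converges in $\mathbb{Z}_p$. Its sum is congruent modulo $p^k$ to
the integer
\[
S_k=\sum_{p^k\nmid\chi(1)}\chi(g)\chi(1).
\]
Choose an open normal subgroup $U$ of $G$ which lies in the kernel of
each of these finitely many characters. Because $G_1$ is an infinite
pro-$p$ group, we may take $U$ so small that $p^k$ divides $[G:U]$.

The value at $g$ of the regular character of $G/U$ is
\[
\sum_{\chi\in\Irr(G/U)}\chi(g)\chi(1)\in\{0,[G:U]\},
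\]
which is a multiple of $p^k$. The difference between this value and
$S_k$ is an integer, and it is also $p^k$ times an algebraic integer.
Hence $p^k$ divides $S_k$. Since $k$ is arbitrary, the lemma follows.
$\qquad\Box$

\num{(3.3) Theorem.} \textsl{Let $G$ be an infinite virtually pro-$p$
group which satisfies the growth condition of {\rm(1.1)}. Let $g\in G$
and $\varepsilon>0$.}

(i) \textsl{If $\zeta_G(s,g)$ extends meromorphically to
$\re(s)>-1-\varepsilon$, then it is virtually rational in $p^{-s}$, it
is holomorphic at $-2$, and $\zeta_G(-2,g)=0$.}

(ii) \textsl{If $\zeta_G(s)$ extends meromorphically to
$\re(s)>-\varepsilon$, then it is virtually rational in $p^{-s}$, it is
holomorphic at $-2$, and $\zeta_G(-2)=0$.}

\vspace{0.2cm}

\noindent\textsl{Remark.} In both cases, the half-plane may be replaced
by its intersection with a strip $|\im(s)|<h$, where
$h>\pi|D|/\log p$. We make no claim about continuations to narrower
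strips or about multivalued continuations.

\vspace{0.2cm}

\noindent\emph{Proof.} For (i), apply Theorem 2.3 with $r=1$ to the
first series in (\ref{two}). For (ii), apply it with $r=2$ to the second
series. In both cases we obtain virtual rationality and holomorphy at
$-2$. The value at $-2$ is a rational number which is equal in
$\mathbb{Q}_p$ to $\sum_N a_N(g)N$, with $g=1$ in case (ii). It is zero
by Lemma 3.2. $\qquad\Box$

\num{(3.4)} The same argument applies to the zeta functions of induced
representations introduced in \cite{KK}. Let $G$ be any virtually
pro-$p$ group and let $H$ be a closed subgroup of infinite index. For
$\chi\in\Irr(G)$, let $m_\chi$ be the dimension of the space of
$H$-fixed vectors in the corresponding representation. Suppose that
\[
\zeta_{G/H}(s)=\sum_{\chi\in\Irr(G)}m_\chi\,\chi(1)^{-s}
\]
converges for some real $s$.

\vspace{0.2cm}

\noindent\textbf{Proposition.} \textsl{If $\zeta_{G/H}(s)$ extends
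meromorphically to $\re(s)>-\varepsilon$ for some $\varepsilon>0$, then
it is virtually rational in $p^{-s}$ and $\zeta_{G/H}(-1)=0$.}

\vspace{0.2cm}

\noindent\emph{Proof.} By Theorem 2.3 with $r=1$, it is enough to show
that $\sum_\chi m_\chi\chi(1)=0$ in $\mathbb{Z}_p$. Let $k\geq1$. Only
finitely many $\chi$ satisfy both $m_\chi\neq0$ and $p^k\nmid\chi(1)$.
Take an open normal subgroup $U$ which lies in all their kernels. When
$U$ shrinks, the index $[G:HU]$ tends to infinity, while its part prime
to $p$ divides $[G:G_1]$. So we may suppose that $p^k$ divides $[G:HU]$.
By Frobenius reciprocity,
\[
\sum_{\chi\in\Irr(G/U)}m_\chi\chi(1)=[G:HU].
\]
All other terms of the series are multiples of $p^k$. Hence its sum lies
in $p^k\mathbb{Z}_p$ for every $k$. $\qquad\Box$

\section{Continuation and rationality of Igusa's zeta function}

\noindent\textbf{(4.1)} Let $R=\mathbb{F}_q[[t]]$, where $q$ is a power
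of $p$. Let $f$ be a non-zero element of $R[x_1,\ldots,x_n]$, with
$n\geq2$. Put
\[
Z_f(s)=\int_{R^n}|f(x)|^s\,|dx|\qquad\mbox{for }\re(s)>0,
\]
where $|t|=1/q$ and where $R^n$ has measure $1$. Let $M_k$ be the number
of zeros of $f$ in $(R/t^kR)^n$, and put $M(T)=\sum_{k\geq0}M_kT^k$. The
set on which $|f|=q^{-k}$ has measure $M_kq^{-nk}-M_{k+1}q^{-n(k+1)}$.
Summing over $k$ gives
\begin{equation}\label{poincare}
M(q^{-n-s})=\frac{1-q^{-s}Z_f(s)}{1-q^{-s}}.
\end{equation}

The following divisibility property is due to Segers
\cite[Theorem 2.3]{S}. He states it over $p$-adic fields of
characteristic zero. We recall his argument, which also works over $R$.

\num{(4.2) Lemma.} \textsl{For every $k\geq1$, the integer $M_k$ is a
multiple of $q^{\lceil n(k-1)/2\rceil}$.}

\vspace{0.2cm}

\noindent\emph{Proof.} We use induction on $k$, for all polynomials at
once. There is nothing to prove for $k=1$. Let $k\geq2$ and $b\in R^n$.
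The zeros which are congruent to $b$ modulo $t$ correspond to the
solutions $z\in(R/t^{k-1}R)^n$ of $f(b+tz)\equiv0\bmod t^k$. It suffices
to treat their number, and we may suppose that it is not zero.

If some partial derivative of $f$ is a unit at $b$, this number is
$q^{(n-1)(k-1)}$ by Hensel's lemma, and $n-1\geq n/2$. Otherwise, all
non-constant coefficients of $f(b+tz)$ are multiples of $t^2$. So is the
constant one, because a solution exists. Write $f(b+tz)=t^2f_1(z)$. The
number of solutions is then $q^n$ times the number of zeros of $f_1$
modulo $t^{k-2}$. For $k=2$ it equals $q^n$. For $k>2$ it is a multiple
of $q^{n+\lceil n(k-3)/2\rceil}=q^{\lceil n(k-1)/2\rceil}$ by induction.
$\qquad\Box$

\num{(4.3) Theorem.} \textsl{The function $Z_f(s)$ is rational in
$q^{-s}$ if and only if it extends meromorphically to
$\re(s)>-n/2-\varepsilon$ for some $\varepsilon>0$.}

\vspace{0.2cm}

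\noindent\emph{Proof.} A rational function of $q^{-s}$ is meromorphic on
$\mathbb{C}$. Conversely, an extension as in the statement has period
$2\pi i/\log q$ by the identity theorem. By (\ref{poincare}), the series
$M(T)$ then extends meromorphically to the complex disc of radius
$\rho_\infty=q^{-n/2+\varepsilon}$. By Lemma 4.2, we have
$|M_k|_p\leq q^{-n(k-1)/2}$, so that $M(T)$ converges on the open
$p$-adic disc of radius $\rho_p=q^{n/2}$. Since
$\rho_\infty\rho_p=q^{\varepsilon}>1$, the series $M(T)$ is rational by
(2.1)(a). Now (\ref{poincare}) shows that $Z_f(s)$ is rational in
$q^{-s}$. $\qquad\Box$

\begin{thebibliography}{GJK}
\footnotesize

\bibitem[Au]{Au} K.~C. Au, \emph{Vanishing of Witten zeta function at
negative integers}, preprint, 2024.

\bibitem[Bo]{B} \'E. Borel, \emph{Sur une application d'un th\'eor\`eme
de M.~Hadamard}, Bull. Sci. Math. \textbf{18} (1894).

\bibitem[Cl]{C} R. Cluckers, \emph{From cell decomposition to motivic
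integration, Hensel minimality, and point counting}, arXiv:2610.09852.

\bibitem[Dw]{D} B. Dwork, \emph{On the rationality of the zeta function
of an algebraic variety}, Amer. J. Math. \textbf{82} (1960).

\bibitem[Fa]{F} P. Fatou, \emph{S\'eries trigonom\'etriques et s\'eries
de Taylor}, Acta Math. \textbf{30} (1906).

\bibitem[GJK]{GJK} J. Gonz\'alez-S\'anchez, A. Jaikin-Zapirain and
B. Klopsch, \emph{The representation zeta function of a FAb compact
$p$-adic Lie group vanishes at $-2$}, Bull. London Math. Soc.
\textbf{46} (2014).

\bibitem[Ig]{I} J. Igusa, \emph{An introduction to the theory of local
zeta functions}, AMS/IP Stud. Adv. Math. \textbf{14}, 2000.

\bibitem[Ja]{J} A. Jaikin-Zapirain, \emph{Zeta function of
representations of compact $p$-adic analytic groups}, J. Amer. Math.
Soc. \textbf{19} (2006).

\bibitem[KK]{KK} S. Kionke and B. Klopsch, \emph{Zeta functions
associated to admissible representations of compact $p$-adic Lie
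groups}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[KO]{KO} N. Kurokawa and H. Ochiai, \emph{Zeros of Witten zeta
functions and absolute limit}, Kodai Math. J. \textbf{36} (2013).

\bibitem[Se]{S} D. Segers, \emph{Lower bound for the poles of Igusa's
$p$-adic zeta functions}, Math. Ann. \textbf{336} (2006).

\bibitem[SZ]{SZ} A. Stasinski and M. Zordan, \emph{Rationality of
representation zeta functions of compact $p$-adic analytic groups},
preprint, 2020.

\end{thebibliography}

\end{document}
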